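\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{cproof}{\noindent{\bf Proof.}\ }{\hfill\rule{7pt}{7pt}\par\bigskip}

\DeclareMathOperator{\crn}{cr}
\newcommand{\calS}{\mathcal{S}}

\title{On the crossing number of $K_{13}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
McQuillan, Pan, and Richter showed by computer that the crossing number of $K_{13}$ exceeds 217, and OpenAI has since determined the crossing number of every $K_n$ by a polynomial method. We replace the most technical part of that method by splitting one vertex in two. The result is a short, self-contained proof that every drawing of $K_{13}$ has at least 225 crossings.
\end{abstract}

\section{Introduction and pairs of drawings of $K_m$}

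For a drawing $D$ of a graph $G$ in the plane, $\crn(D)$ counts the crossings between its edges, and the \emph{crossing number} $\crn(G)$ is the minimum of this count over all drawings. Hill's drawings \cite{hh} of $K_n$ have
\[
Z(n)=\frac14\left\lfloor\frac n2\right\rfloor\left\lfloor\frac{n-1}2\right\rfloor
\left\lfloor\frac{n-2}2\right\rfloor\left\lfloor\frac{n-3}2\right\rfloor
\]
crossings, and the Harary--Hill conjecture asserts that $\crn(K_n)=Z(n)$.

Pan and Richter \cite{pr} settled $n=11$ and $n=12$. McQuillan, Pan, and Richter \cite{mpr} then proved $\crn(K_{13})>217$, using more than 20{,}000 hours of computation; by Kleitman's parity theorem \cite{kleitman}, this means $\crn(K_{13})\ge219$. Aichholzer \cite{aichholzer} reached $\crn(K_{13})=225$, also by computer. In 2026, OpenAI \cite{openai} proved the whole conjecture. That proof has been streamlined by Balko \cite{balko}, and explained or extended by Salazar \cite{salazar}, Schaefer and \v Stefankovi\v c \cite{ss}, and Hungerl\"ander \cite{hung}.

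Our aim is a simpler proof of the bound for $K_{13}$. It takes no extra effort to treat every odd order.

\begin{theorem}\label{th:main}
For $s\ge2$, $\crn(K_{2s+1})\ge\binom s2^2$. In particular, $\crn(K_{13})\ge225>217$.
\end{theorem}

The framework is OpenAI's, and it builds on Tutte's signed crossings \cite{tutte}. The polynomials and weights below and the argument of Section~\ref{sec:poly} come from \cite{openai}; we use them in the form given by Balko \cite{balko}, including his sum of squares. The new part is the proof in Section~\ref{sec:split}. It removes the need for the two-variable interpolation, the nondegeneracy lemma, and the intersection numbers of adjacent edges that make up most of the argument in \cite{balko}.

All our drawings have simple polygonal arcs as edges, and no edge passes through a vertex. We call such a drawing \emph{good} if:
\begin{enumerate}
\item adjacent edges meet only at their common end;
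\item non-adjacent edges meet at most once, at a crossing that is a bend of neither; and
\item each crossing lies on only two edges.
\end{enumerate}
We use the standard fact that every graph $G$ has a good drawing with $\crn(G)$ crossings (see \cite{guy} and \cite[Section 3.2]{balko}).

Vertices will be named by real numbers. For a finite set $A\subset\mathbb R$, let $K_A$ be the complete graph on $A$, with each edge directed towards its larger end. For a vertex $a$, and for an edge $ab$ with $a<b$, set
\[
\pi_A(a)=\prod_{c\in A\setminus\{a\}}(a-c),\qquad
w_A(ab)=\frac{b-a}{\pi_A(a)\,\pi_A(b)}\,.
\]
After this section, all that matters about the weights $w_A(e)$ is that they are not zero.

Let $\calS_d$ be the space of real polynomials $P(u,v,x,y)$ that have degree at most $d$ in each variable, are symmetric in $u,v$, and are symmetric in $x,y$. The products
\[
(u^iv^j+u^jv^i)(x^ky^l+x^ly^k),\qquad 0\le i\le j\le d,\quad 0\le k\le l\le d,
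\]
form a basis, so $\dim\calS_d=\binom{d+2}2^2$. For edges $e=ab$ and $f=a'b'$, the symmetries allow us to write $P(e,f)$ for $P(a,b,a',b')$.

Two drawings in the same plane are \emph{transverse} if no vertex or bend of either lies on the other. For an edge $e$ of the first and an edge $f$ of the second, let $\sigma(e,f)$ be the number of times $f$ crosses $e$ from right to left, minus the number of times it crosses from left to right. In the following lemma, $K_A$ and $K_B$ are separate graphs even if $A$ and $B$ overlap.

\begin{lemma}\label{lm:sum}
Let $A$ and $B$ each consist of $m\ge3$ real numbers. For any transverse good drawings of $K_A$ and $K_B$, and any $P\in\calS_{m-3}$,
\begin{equation}\label{eq:sum}
\sum_{e\in E(K_A)}\ \sum_{f\in E(K_B)}\sigma(e,f)\,w_A(e)\,w_B(f)\,P(e,f)=0\,.
\end{equation}
\end{lemma}

\begin{cproof}
By linearity, we may take $P=p(u,v)\,q(x,y)$, with $p$ and $q$ symmetric. Send the flow $\varphi(e)=w_A(e)p(e)$ along each edge $e$ of $K_A$. The net flow out of a vertex $a$ is
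\[
\frac1{\pi_A(a)}\sum_{b\in A}\frac{g(b)}{\pi_A(b)},\qquad\text{where } g(z)=(z-a)\,p(a,z)\,.
\]
Since $\deg g\le m-2$, Lagrange interpolation on $A$ shows that the sum is the coefficient of $z^{m-1}$ in $g$, which is 0. Thus $\varphi$ is a circulation, and so it is a linear combination of unit flows around triangles. (Subtract multiples of the triangles through a fixed vertex to clear the edges not at that vertex; conservation then forces the rest to be 0.) The same holds for $\psi(f)=w_B(f)q(f)$ on $K_B$.

The left side of (\ref{eq:sum}) is $\sum\sigma(e,f)\varphi(e)\psi(f)$, so it suffices to show that this vanishes for unit flows around triangles $T$ of $K_A$ and $T'$ of $K_B$. By goodness, $T$ is drawn as a simple closed polygon. Up to sign, the sum is then the number of times $T'$ enters the interior of $T$ minus the number of times it leaves, which is 0.
\end{cproof}

The rest of the proof consists of two applications of Lemma~\ref{lm:sum}. For $K_{13}$, the first is to two copies of the whole drawing, and the second is to two $K_7$'s inside it.

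\section{Polynomials vanishing on the crossings of $K_{2s+1}$}\label{sec:poly}

In this section, we turn a drawing with too few crossings into a polynomial. From now on, $s\ge2$, $V=\{1,\dots,2s+1\}$, and $D$ is a good drawing of $K_V$. Let $X$ be the set of ordered pairs of edges that cross in $D$, so that $|X|=2\crn(D)$. The polynomial
\[
R=(u-x)(u-y)(v-x)(v-y)\in\calS_2
\]
satisfies $R(e,f)=R(f,e)$, and $R(e,f)=0$ exactly when $e$ and $f$ share an end.

\begin{lemma}\label{lm:poly}
Suppose $\crn(D)<\binom s2^2$. Then there is a $P\in\calS_{s-2}$ such that:
\begin{enumerate}
\item\label{it:zero} $P(e,f)=0$ for every $(e,f)\in X$; and
\item\label{it:nonzero} $P(ab,ac)\ne0$ for some distinct vertices $a$, $b$, $c$.
\end{enumerate}
\end{lemma}

\begin{cproof}
Translate $D$ by a sufficiently short vector parallel to none of its segments. Then $D$ and its translate are transverse. If $e$ and $f$ share no end, then $\sigma(e,f)=-\sigma(f,e)=\pm1$ when $(e,f)\in X$, and $\sigma(e,f)=0$ otherwise.

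For every $P\in\calS_{s-2}$, we have $RP^2\in\calS_{2s-2}$. Lemma~\ref{lm:sum} with $A=B=V$ therefore gives
\begin{equation}\label{eq:squares}
\sum_{(e,f)\in X}\mu(e,f)\,P(e,f)^2=0,\qquad\text{where }\mu(e,f)=\sigma(e,f)w_V(e)w_V(f)R(e,f)\,.
\end{equation}
On $X$, we have $\mu(f,e)=-\mu(e,f)\ne0$, so $\mu$ is positive on exactly $\crn(D)$ pairs and negative on the others. As $\crn(D)<\dim\calS_{s-2}$, some nonzero $P\in\calS_{s-2}$ vanishes on all the positive pairs. By (\ref{eq:squares}), it vanishes on the negative pairs too, and so it satisfies (\ref{it:zero}).

Among the nonzero $P\in\calS_{s-2}$ satisfying (\ref{it:zero}), choose one of least total degree, and let $Q(u,v,y)=P(u,v,u,y)$. If $Q$ is the zero polynomial, then $u-x$ divides $P$. By symmetry, so do the other three factors of $R$. But $R$ has no zero on $X$, so $P/R\in\calS_{s-2}$ also satisfies (\ref{it:zero}), contradicting the choice of $P$.

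Thus $Q\ne0$, and $Q$ has degree at most $2s-4$ in each variable. Substitute distinct vertices $a,b,c$ for its variables, one at a time. At each step, at least $2s-1$ vertices are available, and at most $2s-4$ of them make the polynomial identically zero. Avoiding these yields (\ref{it:nonzero}).
\end{cproof}

\section{Obtaining two drawings of $K_{s+1}$ from a drawing of $K_{2s+1}$}\label{sec:split}

We now show that the two conclusions of Lemma~\ref{lm:poly} are incompatible. The point is that $\calS_{s-2}$ is precisely the space that Lemma~\ref{lm:sum} allows for two $K_{s+1}$'s, and that $K_{2s+1}$ has room for two $K_{s+1}$'s with just one common vertex. We choose them so that, once this vertex is split, (\ref{eq:sum}) has a single nonzero term.

\begin{lemma}\label{lm:split}
If $P\in\calS_{s-2}$ vanishes on $X$, then $P(ab,ac)=0$ for all distinct vertices $a$, $b$, $c$.
\end{lemma}

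\begin{cproof}
Otherwise, choose distinct $a,b,c$ with $P(ab,ac)\ne0$ so that $ab$ and $ac$ are as close as possible in the cyclic order of the $2s$ edges at $a$. Going the shorter way round, they are $r$ steps apart, with $1\le r\le s$. List the edges at $a$ in that direction as $ab_0,ab_1,\dots,ab_{2s-1}$, with $b_0=b$ and $b_r=c$. By the minimality of $r$,
\begin{equation}\label{eq:closest}
P(ab_0,ab_r)\ne0,\qquad\text{while}\qquad P(ab_i,ab_r)=0\quad\text{for }0<i<r\,.
\end{equation}
The sets
\[
A=\{a,b_0,\dots,b_s\}\setminus\{b_r\}\qquad\text{and}\qquad B=\{a,b_r\}\cup\{b_{s+1},\dots,b_{2s-1}\}
\]
each have $s+1$ elements, and they share only $a$.

Take a small closed disc centred at $a$ that meets $D$ only in $2s$ radii, and let $p_i$ be the point where $ab_i$ meets its boundary. Choose two more boundary points $a_A$ and $a_B$ so that the cyclic order is
\[
a_B,\ p_0,\dots,p_s,\ a_A,\ p_{s+1},\dots,p_{2s-1}\,.
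\]
In the drawing of $K_A$ contained in $D$, move $a$ to $a_A$, replacing each of its radii $ap_i$ by the chord $a_Ap_i$. Do likewise for $K_B$, using $a_B$ (see Figure~\ref{fig:split}). This produces transverse good drawings of $K_A$ and $K_B$, so (\ref{eq:sum}) holds for $P$.

Outside the disc, the two drawings meet only at crossings of $D$, and $P$ vanishes on those pairs of edges. Inside, two chords cross exactly when their ends alternate on the boundary. Hence the chords $a_Bp_j$ with $j>s$ cross nothing, while $a_Bp_r$ crosses just $a_Ap_0,\dots,a_Ap_{r-1}$, once each. By (\ref{eq:closest}), Equation (\ref{eq:sum}) reduces to
\[
\pm\,w_A(ab_0)\,w_B(ab_r)\,P(ab_0,ab_r)=0\,.
\]
None of the three factors is 0, a contradiction.
\end{cproof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.2]
\draw[gray] (0,0) circle (1);
\coordinate (aA) at (0:1);
\coordinate (aB) at (180:1);
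\foreach \k/\ang in {0/157.5,1/135,2/112.5,3/90,4/67.5,5/45,6/22.5,7/-30,8/-60,9/-90,10/-120,11/-150}
{\coordinate (p\k) at (\ang:1);
 \node at (\ang:1.16) {\small $p_{\k}$};}
\foreach \k in {0,1,2,4,5,6} {\draw[thick] (aA)--(p\k);}
\foreach \k in {3,7,8,9,10,11} {\draw[thick,dashed] (aB)--(p\k);}
\fill (aA) circle (0.03);
\fill (aB) circle (0.03);
\node at (0:1.18) {$a_A$};
\node at (180:1.18) {$a_B$};
\end{tikzpicture}
\caption{Splitting a vertex of $K_{13}$ when $r=3$. Edges of $K_A$ are solid and edges of $K_B$ are dashed.}
\label{fig:split}
\end{figure}

Lemmas~\ref{lm:poly} and~\ref{lm:split} together show that no good drawing of $K_{2s+1}$ has fewer than $\binom s2^2$ crossings. This proves Theorem~\ref{th:main}; the case $s=6$ is $\crn(K_{13})\ge15^2=225$.

\section{Comments}

The proof uses no computation, no parity theorem, and no crossing number of a smaller complete graph. It also recovers the full theorem of \cite{openai}. Indeed, $\binom s2^2=Z(2s+1)$, and each crossing in a good drawing of $K_{2s+2}$ survives $2s-2$ of the $2s+2$ vertex deletions, so that $\crn(K_{2s+2})\ge\frac{s+1}{s-1}\binom s2^2=Z(2s+2)$.

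The conclusion of Lemma~\ref{lm:split} is also reached in the earlier proofs, and it is where most of their work lies. Balko's version takes four steps:
\begin{enumerate}
\item signed crossings are extended to adjacent edges by terms $\pm\frac12$, and the extended form is shown to vanish on pairs of cycles \cite[Lemma 5]{balko};
\item a family of auxiliary multipliers isolates the terms at one vertex;
\item an interpolation theorem on two triangular arrays of points is proved by induction \cite[Lemma 3]{balko}; and
\item that theorem is used to show that the pairing at the vertex detects every nonzero polynomial of the relevant degree \cite[Lemma 4]{balko}.
\end{enumerate}
Choosing a closest pair of edges, and passing to two subgraphs that depend on this pair, makes all four unnecessary.

Two other papers contain related devices. Schaefer and \v Stefankovi\v c \cite{ss} define their intersection form by doubling every vertex and drawing chords in a small disc, and then prove an algebraic nondegeneracy theorem for it. Hungerl\"ander \cite{hung} keeps the form in the first step, and replaces the interpolation by potentials in the angles at a vertex and an induction over runs of consecutive edges. These longer arguments prove more: the first handles the independent odd crossing number, and the second gives bounds for arbitrary graphs. We make no claim to simplify those extensions.

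\begin{thebibliography}{99}

\bibitem{aichholzer} O.~Aichholzer, Another small but long step for crossing numbers: $\crn(13)=225$ and $\crn(14)=315$, \emph{Proc.\ 33rd Canadian Conference on Computational Geometry}, 2021.

\bibitem{balko} M.~Balko, Proof of the Harary--Hill conjecture: an exposition, arXiv:2610.34444, 2026.

\bibitem{guy} R.~K.~Guy, Crossing numbers of graphs, in \emph{Graph Theory and Applications}, Lecture Notes in Math.\ 303, Springer, 1972, 111--124.

\bibitem{hh} F.~Harary and A.~Hill, On the number of crossings in a complete graph, \emph{Proc.\ Edinburgh Math.\ Soc.}\ 13 (1963), 333--338.

\bibitem{hung} P.~Hungerl\"ander, A crossing lemma with constant $2/27$, arXiv:2612.44886, 2026.

\bibitem{kleitman} D.~J.~Kleitman, A note on the parity of the number of crossings of a graph, \emph{J.~Combin.\ Theory Ser.~B} 21 (1976), 88--89.

\bibitem{mpr} D.~McQuillan, S.~Pan, and R.~B.~Richter, On the crossing number of $K_{13}$, arXiv:1307.3297, 2013.

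\bibitem{openai} OpenAI, The crossing number of complete graphs, preprint, September 23, 2026, \texttt{github.com/openai/math}.

\bibitem{pr} S.~Pan and R.~B.~Richter, The crossing number of $K_{11}$ is 100, \emph{J.~Graph Theory} 56 (2007), 128--134.

\bibitem{salazar} G.~Salazar, The proof of the Harary--Hill conjecture: a detailed exposition and an extension to rotation systems, arXiv:2611.03515, 2026.

\bibitem{ss} M.~Schaefer and D.~\v Stefankovi\v c, Crossing numbers of complete graphs: the independent odd crossing number, arXiv:2611.21516, 2026.

\bibitem{tutte} W.~T.~Tutte, Toward a theory of crossing numbers, \emph{J.~Combin.\ Theory} 8 (1970), 45--53.

\end{thebibliography}

\end{document}
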